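\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\head}[1]{\bigskip\medskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\title{Multidimensional global monopole with electric charge:\\
sharp existence bound, uniqueness and radial stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the static global monopoles with a regular centre or a nondegenerate charged horizon in $D=d+2\ge4$ dimensions, using the full field equations. A solution with a static exterior exists exactly when $8\pi G_N\eta^2\le d-1$ and the charge is below an explicit bound. It is unique, monotone, and linearly stable under spherical perturbations.
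\end{abstract}

\head{1. INTRODUCTION}

A phase transition that breaks a global rotation symmetry can leave point defects, the global monopoles. Barriola and Vilenkin \cite{BV} found that their distant gravitational field is a deficit of solid angle, and Harari and Lousto \cite{HL} found that the core repels matter. Bronnikov and Meierovich (BM) \cite{BM} took the model to $D=d+2$ dimensions. They derived the asymptotic form of the solutions and showed that a static exterior requires $\gamma=8\pi G_N\eta^2\le d-1$, where $\eta$ is the symmetry breaking scale.

Knowledge of the complete solutions has come mostly from numerical work without charge. Liebling \cite{L} and Maison \cite{M} computed monopoles containing a black hole in four dimensions, and Maison's results suggest that every horizon radius occurs when $\gamma<1$. Maison and Liebling \cite{ML} gave numerical evidence that the regular monopole is unique and radially stable. Watabe and Torii \cite{WT} gave numerical evidence for the stability of the black holes, and Tamaki and Sakai \cite{TS} studied their orbits.

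Rahaman, Ghosh, Kalam and Mandal \cite{R} added an electric field to the model of BM. They inserted the flat space tail of the scalar field into the Einstein equations, obtained an approximate metric outside the core, and argued that it traps test particles. Recent work on charged monopoles, such as \cite{C}, also uses an outside-the-core approximation. Such approximations cannot tell for which charges a solution exists, or how many solutions there are.

In the present work we answer both questions for every $d\ge2$ and every coupling, horizon radius and charge, and we prove radial stability. We know of no earlier proof of existence, uniqueness or stability for this self-gravitating system, even for $d=2$ without charge.

Three standard ideas are used. Shooting from a centre or a horizon is familiar from Einstein--Yang--Mills theory \cite{SWY,BFM}. Dividing a variation by the positive profile is the Hardy decomposition of flat Ginzburg--Landau theory \cite{INSZ}. Testing stability with the derivative along the shooting parameter is the Jacobi criterion, applied numerically in \cite{ML,WT}. The new ingredient is a monotonicity formula (Lemma~\ref{mono}) that gives a comparison principle with the gravitational back-reaction included.

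\head{2. Field equations and their solutions}

We couple Einstein gravity to the matter Lagrangian
\[
\tfrac12\partial_\mu\Phi^i\partial^\mu\Phi^i-\tfrac14\lambda(\Phi^i\Phi^i-\eta^2)^2-\tfrac14F_{\mu\nu}F^{\mu\nu},\qquad i=1,\dots,d+1 .
\]
The scalar field is the hedgehog $\Phi^i=\eta f\hat x^i$ with $\hat x\in S^d$. Maxwell's equations give a radial electric field of strength $q/r^d$. We measure lengths in units of $(\lambda\eta^2)^{-1/2}$ and put
\[
\gamma=8\pi G_N\eta^2,\qquad k=\gamma/d,\qquad Q^2=8\pi G_Nq^2(\lambda\eta^2)^{d-1}/d .
\]
A static, spherically symmetric metric can be written as
\begin{equation}
ds^2=\alpha(\tau)^2dt^2-r(\tau)^2\,(d\tau^2+d\Omega_d^2).
\end{equation}
A dot denotes $d/d\tau$. Define
\[
n=\dot r/r,\quad \nu=\dot\alpha/\alpha,\quad p=\dot f,\quad e=1-f^2,\quad u=Q^2r^{2-2d},
\]
\[
w=\alpha r^{d-1},\qquad \mu=\dot w/w=\nu+(d-1)n,\qquad \D\psi=\dot\psi+\mu\psi=w^{-1}(w\psi)^{\displaystyle\cdot}.
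\]
Thus the radial part of the metric is $dr^2/n^2$. The scalar equation and the angular and time components of the Ricci equations are
\begin{equation}\label{eq}
\D p=fG,\qquad \D n=H,\qquad \D\nu=J,
\end{equation}
where
\[
G=d-r^2e,\qquad H=d-1-\gamma f^2-\tfrac12kr^2e^2-u,\qquad J=(d-1)u-\tfrac12kr^2e^2 .
\]
The radial Einstein equation is the constraint
\begin{equation}\label{con}
2\nu n=H-(d-1)n^2+kp^2 .
\end{equation}
As a function of $(r,f)$, $H$ satisfies $r\partial_rH=2J$ and $\partial_fH=-2kfG$. We shall use the consequences
\begin{gather}
\dot n=\nu n-kp^2=\tfrac12\left[H-(d-1)n^2-kp^2\right],\qquad (n/\alpha)^{\displaystyle\cdot}=-kp^2/\alpha,\label{ndot}\\
\ddot w=Kw,\qquad K=(d-1)(d-1-\gamma f^2)-\tfrac12\gamma r^2e^2,\label{K}\\
H=H_*-\frac{kG^2}{2r^2},\qquad r^2H_*=(d-1-\gamma)r^2+\tfrac12\gamma d-Q^2r^{4-2d}.\label{Hstar}
\end{gather}

By a \emph{monopole} we mean a solution with $\alpha>0$ such that $r\to\infty$ and $|f|\to1$ at its outer end, and whose inner end is one of the following.
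\begin{itemize}
\item A regular centre, $r\to0$. This requires $Q=0$, because the scalar field is neutral.
\item A regular nondegenerate horizon of radius $r_h>0$. We place it at $\tau=0$, where $\alpha=n=p=0$ and $\dot\alpha>0$.
\end{itemize}
No sign or monotonicity of $f$ is assumed. We identify solutions related by $f\to-f$, a rescaling of $t$, or a shift of $\tau$.

\begin{theorem}\label{main}
Let $d\ge2$ and $\gamma>0$.

(i) A monopole with a regular centre exists if and only if $\gamma\le d-1$.

(ii) A monopole with horizon radius $r_h$ and charge $Q$ exists if and only if $\gamma\le d-1$ and
\begin{equation}\label{bound}
\frac{Q^2}{r_h^{2d-2}}<
\begin{cases}
d-1-\dfrac{\gamma r_h^2}{2d},& r_h^2\le d,\\[3mm]
d-1-\gamma+\dfrac{\gamma d}{2r_h^2},& r_h^2\ge d.
\end{cases}
\end{equation}

(iii) In each case the monopole is unique. Its profile is strictly increasing, with $0<f<1$, and as $r\to\infty$
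\begin{equation}\label{asym}
f=1-\frac d{2r^2}+o(r^{-2}),\qquad n^2\to1-\frac{\gamma}{d-1}.
\end{equation}
If $\gamma<d-1$, then $\alpha$ has a finite positive limit.

(iv) Every monopole is linearly stable under spherical hedgehog perturbations of fixed mass and charge, in the sense that the perturbation operator is nonnegative.
\end{theorem}

The rest of this section is the proof.

\sub{2.1. Local solutions and necessary conditions}

At a horizon put $a=f(0)$ and normalize $\dot w(0)=1$. Equations \eqref{eq} and \eqref{K} become
\[
w=\tau+\int_0^\tau\!\!\int_0^{\tau'}\! wK,\qquad
\ln\frac r{r_h}=\int_0^\tau\!\frac1w\int_0^{\tau'}\! wH,\qquad
f=a+\int_0^\tau\!\frac1w\int_0^{\tau'}\! wfG .
\]
For small $|\tau|$ this is a contraction in $(w/\tau,\ln r,f)$. So for every $a$ there is one local solution, analytic in $(\tau,a)$, and
\begin{equation}\label{hor}
n=\tfrac12H_h\tau+O(\tau^3),\qquad p=\tfrac12aG_h\tau+O(\tau^3),\qquad \nu=\tau^{-1}+O(\tau).
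\end{equation}
The subscript $h$ means evaluation at $(r_h,a)$. By \eqref{eq}, $w^2$ times the difference of the two sides of \eqref{con} is constant. It vanishes at $\tau=0$, so \eqref{con} holds.

At a centre, the standard local theory of such singular points (see \cite{BFM}) likewise gives one solution for each $a$, analytic in $(r,a)$ and in the coefficients of the equations, with
\begin{equation}\label{cen}
f=ar+O(r^3),\qquad n=1+O(r^2),\qquad \nu=O(r^2).
\end{equation}
There we fix $\tau$ by $\tau-\ln r\to0$. In both cases $a=0$ gives $f\equiv0$, so for a monopole we may take $a>0$.

\begin{lemma}\label{nec}
A monopole has $\gamma\le d-1$, $n>0$, $p>0$ and $0<f<1$. If it has a horizon, then $H_h>0$ and $G_h>0$.
\end{lemma}

\begin{proof}
By \eqref{ndot}, $n/\alpha$ is nonincreasing. Since $r\to\infty$, it follows that $n>0$ and, by \eqref{hor}, that $H_h>0$. Also $d(n^2)/d\ln r\le H\le d-1-\gamma f^2$, which would make $n^2$ negative if $\gamma>d-1$. Hence $\gamma\le d-1$. Then $r^2H_*$ is nondecreasing, and it is positive at the inner end. So
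\begin{equation}\label{c0}
r^2H_*\ge c_0>0 .
\end{equation}

Put $B=p^2-G^2/(2r^2)$. From \eqref{eq} and \eqref{con},
\[
2\mu n=H_*+(d-1)n^2+kB,\qquad \dot B=-2\mu p^2+nG(2d-G)/r^2 .
\]
We claim that $G$ and $B$ are never both negative. Suppose they are at some point, and choose $0<\epsilon<c_0/k$ with $B+\epsilon/r^2<0$ there. While $B<0$, $G$ cannot vanish. At a first later zero of $B+\epsilon/r^2$ we would therefore have $G<0$ and, by \eqref{c0}, $\mu>0$. The derivative of $B+\epsilon/r^2$ would be negative there, which is impossible. So $G<-\sqrt{2\epsilon}$ from then on, and in particular $|f|<1$. Suppose $f\to1$; the case $f\to-1$ is symmetric. We have $(wp)^{\displaystyle\cdot}=wfG$ and
\[
\int w\,d\tau=\int(\alpha/n)\,r^{d-2}dr=\infty .
\]
Thus eventually $p<0$. This contradicts $f<1$ and $f\to1$, and proves the claim.

It follows that $p=0$ and $G\le0$ never hold together, even at the horizon. For $G<0$ this is immediate. If $G=p=0$ at an interior point $\tau_0$, then $\dot G=-2dn<0$ there and $p=O((\tau-\tau_0)^2)$. If $G_h=0$, then $G=-\frac12dH_h\tau^2+O(\tau^4)$ and $p=O(\tau^3)$. In either case $G$ and $B$ are negative just afterwards.

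Hence $G_h>0$, and $p>0$ initially. At a first zero of $p$ we would have $fG=\dot p\le0$ with $f>0$, which has been excluded. So $f$ increases strictly to $1$.
\end{proof}

From now on $\gamma\le d-1$, so that $k\le(d-1)/d$. For a centre let $I=(0,\infty)$. For a horizon let
\[
I=\{a\in(0,1):\ G_h>0,\ H_h>0\}.
\]
For $a>0$, the condition $G_h>0$ means $a>a_-$, where $a_-^2=\max(0,1-d/r_h^2)$. In this range $H_h$ strictly decreases with $a$. So $I$ is an interval $(a_-,a_+)$, and it is nonempty exactly when $H(r_h,a_-)>0$. This is the inequality \eqref{bound}. The conditions in (i) and (ii) are therefore necessary.

\sub{2.2. A comparison principle}

For $a\in I$, call the largest initial interval on which the solution exists with $\alpha>0$, $n>0$, $p>0$ and $f<1$ the \emph{arc} of $a$. Inequality \eqref{c0} holds on every arc. On an arc define
\[
S=p/f,\qquad E=keS,\qquad \Lambda=\nu+n-E,
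\]
\[
P=d-1-\gamma+(d-2)u+kS^2(1+f^2)>0 .
\]
We have $\D S=G-S^2$, hence $\D E=keG-kS^2(1+f^2)$. We also have $J+H=d-1-\gamma+(d-2)u+keG$. Together with \eqref{con}, these give
\begin{equation}\label{Lam}
\D\Lambda=P,\qquad \D E=J+H-P,\qquad H=2n(\Lambda+E)+(d-3)n^2-kp^2 .
\end{equation}

\begin{lemma}\label{apriori}
On every arc, $\Lambda>0$, $\mu>0$, $S^2\le d$ and $n\le1$. If $d=2$, then also $\Lambda\ge n/3$.
\end{lemma}

\begin{proof}
The function $w\Lambda$ starts at $1$ (horizon) or $0$ (centre) and strictly increases. So $\Lambda>0$ and $\mu=\Lambda+(d-2)n+E>0$. Then $\dot S\le d-S^2$, and $S$ starts at $0$ or $1$, so $S^2\le d$. By \eqref{ndot} and $H\le d-1$, the function $r^{d-1}(1-n^2)$ is nondecreasing, so $n\le1$.

For $d=2$ put $W=\Lambda-n/3$. Since $P\ge E^2$, \eqref{Lam} gives
\[
\D W+\tfrac23nW=P-E^2+(E-n/3)^2+\tfrac13kp^2\ge0 .
\]
So $wr^{2/3}W$ is nondecreasing, and its initial value is nonnegative.
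\end{proof}

By \eqref{K}, $\dot\mu\le(d-1)^2-\mu^2$, so $\mu$ is bounded away from the inner end. Thus, if an arc ends at finite $\tau$, the solution continues smoothly past that point, and $n=0$, $p=0$ or $f=1$ there.

Keep $r_h$ and $Q$ fixed and regard the solution as a function of $(\tau,a)$. Let $\delta=b_1\partial_a+b_2\partial_\tau$, with $b_1,b_2$ constant, and write $h=\delta\ln r$ and $X=\delta f$. Varying \eqref{con} gives
\[
n\,\delta\nu+\mu\,\delta n=Jh-kfGX+kp\,\delta p .
\]
Together with the variation of $\dot n=\nu n-kp^2$, this yields $\D(\delta n-\nu h+kpX)=0$. By \eqref{hor} and \eqref{cen}, the bracket is bounded at the inner end, where $w\to0$. Hence
\begin{equation}\label{first}
\delta n=\nu h-kpX .
\end{equation}

Now set
\[
x=\frac{r^2}d,\qquad \theta=\min(1,1/x),\qquad A=\frac{2d}{d-1},\qquad C=3n+A\Lambda-2\theta E,
\]
and define the continuous, piecewise smooth function
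\begin{equation}\label{Om}
\Psi=kfX\,\delta S-h\,\delta\nu+xC\,h^2 .
\end{equation}

\begin{lemma}[monotonicity formula]\label{mono}
On every arc, $w\Psi$ is nonnegative and nondecreasing. It increases strictly wherever $h\ne0$.
\end{lemma}

\begin{proof}
At a centre $w\Psi\to0$. At a horizon, \eqref{hor} gives $h=\frac12b_2H_h\tau+O(\tau^2)$, $\delta\nu=-b_2\tau^{-2}+O(1)$ and $C=O(\tau^{-1})$, so $w\Psi\to\frac12b_2^2H_h\ge0$. It remains to show that $\D\Psi\ge x\,\Xi\,h^2$ for a positive function $\Xi$.

\emph{Step 1: an identity.} Put $Y=fX-eh$. Then
\[
\delta G=2r^2Y,\qquad \delta J=-\left[2(d-1)^2u+kr^2e^2\right]h+2kr^2efX,
\]
and \eqref{first} reads $\dot h=\delta n=(\Lambda-n)h-kSY$. The varied equations are
\[
\D\,\delta S=\delta G-2S\,\delta S-S\,\delta\mu,\qquad \D\,\delta\nu=\delta J-\nu\,\delta\mu .
\]
Since $(fX)^{\displaystyle\cdot}=2SfX+f^2\delta S$, they give
\begin{align*}
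\D(fX\,\delta S)&=f^2(\delta S)^2+fX\,\delta G-pX\,\delta\mu,\\
\D(h\,\delta\nu)&=\delta n\,\delta\nu+h\,\delta J-\nu h\,\delta\mu .
\end{align*}
Using \eqref{first} and $\delta\mu-\delta\nu=(d-1)\delta n$, we obtain
\begin{align*}
\D(kfX\,\delta S-h\,\delta\nu)={}&kf^2(\delta S)^2+(d-1)(\delta n)^2+2kr^2Y^2\\
&+\left[2J+2(d-1)(d-2)u\right]h^2 .
\end{align*}
Since $\dot x=2nx$, we also have
\[
\D(xCh^2)=x(\D C+2C\Lambda)h^2-2kxCS\,hY .
\]
Add these two identities. Drop the terms in $(\delta S)^2$, $(\delta n)^2$ and $(d-2)u$, and minimize over $Y$. With $s=kS^2$ the result is
\begin{equation}\label{step1}
\D\Psi\ge x\left[\frac{2J}x+\D C+2C\Lambda-\frac{sC^2}{2d}\right]h^2 .
\end{equation}

\emph{Step 2: elimination of $J$.} By \eqref{Lam} and $\dot\theta\le0$,
\[
\frac{2J}x+\D C\ge2\left(\frac1x-\theta\right)J+(3-2\theta)H+(A+2\theta)P .
\]
For $x\ge1$ the term in $J$ is absent. For $x<1$ we use
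\[
(2-x)J+xH=\left[(2-x)(d-1)-x\right]u+x(d-1-\gamma)+\gamma xef^2\ge0 .
\]
So the bracket in \eqref{step1} is at least
\[
\Xi=bH+(A+2\theta)P+2C\Lambda-\frac{sC^2}{2d},
\]
where $b=3-2/x$ for $x\ge1$ and $b=x/(2-x)$ for $x<1$. In both cases $0\le b\le3$.

\emph{Step 3: positivity of $\Xi$.} We have $0<s\le kd\le d-1$, $E^2=ke^2s$, $kp^2=sf^2$ and $P\ge s(1+f^2)\ge E^2/k$. Therefore
\[
\theta(2P-4E\Lambda)\ge-2k\Lambda^2,\qquad
\frac{sC^2}{2d}\le\frac{s}{2d}(3n+A\Lambda)^2+2k^2es .
\]
With the expression for $H$ in \eqref{Lam}, this gives
\begin{equation}\label{Xi}
\Xi\ge b\left[2n\Lambda+(d-3)n^2\right]+\kappa s+6n\Lambda+(2A-2k)\Lambda^2-\frac s{2d}(3n+A\Lambda)^2,
\end{equation}
where $\kappa=(A-2k^2)e+(2A-3)f^2$.

Let $d\ge3$. The first term of \eqref{Xi} is nonnegative. Moreover
\[
A-2k^2\ge\frac2{d-1}+\frac4d-\frac2{d^2}>\frac5d,\qquad 2A-3=1+\frac4{d-1}>\frac5d,
\]
so $\kappa>5/d$. Since $sA/(2d)\le1$ and $n\le1$,
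\[
\frac s{2d}(3n+A\Lambda)^2\le\frac{9s}{2d}+6n\Lambda+A\Lambda^2 .
\]
Hence $\Xi\ge s/(2d)+(A-2k)\Lambda^2>0$.

Let $d=2$. Then $A=4$, $k\le\frac12$, $s\le1$ and $\kappa\ge\frac72\ge\frac72n^2$. As $n\le3\Lambda$, the first term of \eqref{Xi} is at least $-3n\Lambda$. Hence
\[
\Xi\ge(1-s)(3n\Lambda+7\Lambda^2)+s\left(\tfrac54n^2-3n\Lambda+3\Lambda^2\right)>0,
\]
because the last quadratic form has discriminant $9-15<0$.
\end{proof}

The pairs $(r,a)$ covered by arcs form an open set, on which $f$, $S$ and $n$ are smooth functions.

\begin{lemma}[comparison]\label{comp}
On this set, with derivatives taken at fixed $r$,
\[
\partial_a\ln f\ge1/a,\qquad \partial_aS\ge0,\qquad \partial_an=-kp\,\partial_af<0 .
\]
\end{lemma}

\begin{proof}
Let $\xi=\partial_a\ln f$. At any given point take $b_1=1$ and choose $b_2$ so that $h=0$ there. This is possible because $n>0$. At that point $\delta$ is the derivative at fixed $r$. So Lemma~\ref{mono} and \eqref{first} give
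\[
\xi\,\partial_aS\ge0,\qquad \partial_an=-kpf\xi .
\]
Since $r\partial_r\ln f=S/n$, we have
\[
r\partial_r\xi=\frac{\partial_aS}{n}+\frac{kp^2}{n^2}\,\xi .
\]
Thus $\xi^2$ is nondecreasing in $r$. At the inner end $\xi\to1/a$, by \eqref{hor} or \eqref{cen}. So $\xi\ge1/a$, and the other two inequalities follow.
\end{proof}

\sub{2.3. Existence}

Assume that $I$ is nonempty. Let $I_-$ be the set of $a\in I$ whose arc ends at finite $\tau$ with $p=0$. Let $I_+$ be the set of those whose arc ends at finite $\tau$ with $p>0$.

\emph{Both sets are open.} Let $a\in I_-$. At the end point $fG=\dot p\le0$, so $G\le0$ and $f<1$. For $\delta=\partial_\tau$, Lemma~\ref{mono} shows that
\[
\Psi=kfp\dot S-n\dot\nu+xCn^2
\]
is strictly positive at the end point. Hence $n>0$ there. If $G$ were zero there, then $\ddot p=-2dfn<0$, and $p$ would be negative just before. So $p$ crosses zero transversally while $n>0$ and $f<1$. This persists for nearby $a$.

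Let $a\in I_+$. At the end point either $f=1$ with $\dot f>0$, or $n=0$ with $\dot n=-kp^2<0$. Slightly later $f>1$ or $n<0$, while $p$ has stayed positive. This also persists for nearby $a$.

\emph{$I_-$ is nonempty.} Suppose first that there is a horizon and $a_->0$. The solution with $a=a_-$ has $G_h=0$ and $H_h>0$. For small $\tau>0$ it has $G<0$, hence $p<0$, with $n>0$ and $f<1$. So all nearby $a\in I$ lie in $I_-$.

In the remaining cases the lower end of $I$ is $0$. The solution with $a=0$ has $f\equiv0$ and $w\propto nr^{d-1}$, and $n>0$ initially. Since $H(r,0)\to-\infty$, equation \eqref{ndot} forces $n$ to tend to zero at a finite radius. So $\mu(\tau_1)<0$ at some $\tau_1$ up to which $n>0$. For small $a>0$ we still have $\mu(\tau_1)<0$, with $n>0$ and $f<1$ up to $\tau_1$. By Lemma~\ref{apriori} the arc has ended earlier, necessarily with $p=0$.

\emph{$I_+$ is nonempty.} For a horizon, the solution with $a=a_+$ has $p>0$ for small $\tau>0$. Either $a_+=1$, and then $f>1$ there, or $H_h=0$, and then $n<0$ there because $n/\alpha$ decreases from zero. So all nearby $a\in I$ lie in $I_+$.

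For a centre, put $r=\tilde r/a$, shift $\tau$ accordingly, and let $a\to\infty$. The terms containing $r^2$ drop out of $G$, $H$ and $J$. The limit problem has $f\sim\tilde r$ at the centre and
\[
\D p=d\,f,\qquad \ddot w=(d-1)(d-1-\gamma f^2)\,w .
\]
While $f\le1$ we have $0<\mu\le d-1$, $p>0$ and $\dot p\ge d\,f-(d-1)p$. So $f$ passes $1$ at finite $\tau$, with $p>0$ throughout. By continuous dependence on $a^{-2}$, all large $a$ lie in $I_+$.

Since $I$ is connected, some $a\in I$ belongs to neither set, and its arc extends to $\tau=\infty$. Suppose that $r$ were bounded on it. Then $n$ and $p$ would be integrable, with bounded first and second derivatives, so $n,p,\dot n,\dot p\to0$. By \eqref{eq}, $H\to0$ and $G\to0$, contradicting \eqref{Hstar} and \eqref{c0}. So $r\to\infty$. If $\lim f<1$, then $\dot S\le G\to-\infty$, contradicting $S>0$. So $f\to1$. This proves (i) and (ii).

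\sub{2.4. Uniqueness and behaviour at infinity}

Suppose that $a_1<a_2$ both give monopoles. By Lemma~\ref{nec} they lie in $I$ and their arcs reach $r=\infty$. Let $R(a)$ be the supremum of $r$ on the arc of $a$. This function is lower semicontinuous, so it attains its minimum $R_*$ over $[a_1,a_2]$ at some $a_*$. For $r<R_*$, Lemma~\ref{comp} gives
\[
f(r,a_*)\le f(r,a_2),\qquad n(r,a_*)\ge n(r,a_2),\qquad p(r,a_*)\ge p(r,a_1).
\]
If $R_*$ were finite, the arc of $a_*$ would reach it at finite $\tau$ with $f<1$, $n>0$ and $p>0$, and would continue beyond it. So $R_*=\infty$. Lemma~\ref{comp} now gives
\[
f(r,a_2)/f(r,a_1)\ge a_2/a_1>1\quad\text{for all }r .
\]
This is impossible, since both profiles tend to $1$. The monopole is therefore unique.

For the asymptotics put $v=e-d/r^2=-G/r^2$ and $\mathcal L\psi=\D\dot\psi-2f^2r^2\psi$. As $r\to\infty$ we have $v\to0$ and $H/r^2\to0$. Equations \eqref{eq} then give
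\[
\mathcal Lv=-2p^2+o(1),\qquad
\mathcal Lr^{-j}=(j^2n^2-jH-2f^2r^2)\,r^{-j}=-(2+o(1))\,r^{2-j}.
\]
Since $p^2\le d$, the maximum principle on a half-line gives $v=O(r^{-2})$. So $G$ and $\dot p$ are bounded. As $p$ is integrable, $p\to0$. The maximum principle now gives $|v|\le\epsilon r^{-2}+C_\epsilon r^{-4}$ at large $r$ for every $\epsilon>0$, so $G\to0$.

Hence $H\to d-1-\gamma$, and the equation $d(n^2)/d\ln r=H-(d-1)n^2-kp^2$ completes the proof of \eqref{asym}. If $\gamma<d-1$, then $(\ln(\alpha/n))^{\displaystyle\cdot}=kp^2/n$ is integrable at infinity, so $\alpha$ has a finite positive limit. This proves (iii).

The limit of $n^2$ agrees with BM. The corresponding term in Eqs.~(17) and (18) of \cite{R} is printed with the opposite sign.

\sub{2.5. Radial stability}

Write the metric as $\alpha^2dt^2-dr^2/n^2-r^2d\Omega_d^2$, let $\alpha,n,f$ depend on $(t,r)$, and put $z=r\partial_rf$. Maxwell's equations keep $Q$ constant. The $tr$ Einstein equation is
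\[
\partial_t(n^2)=-2kn^2z\,\partial_tf .
\]
Eliminate the radial derivatives of the metric from the scalar equation by means of the diagonal Einstein equations. Up to terms quadratic in time derivatives, the result is
\[
(r^2/\alpha^2)\,\partial_t^2f=n^2r\partial_rz+Hz-fG .
\]
Let $\phi$ be the perturbation of $f$. The perturbation of $n^2$ is $-2kn^2z\phi$, apart from a time-independent term which changes the mass and is set to zero. Linearization gives
\begin{equation}\label{pert}
\frac{r^2}{\alpha^2}\,\partial_t^2\phi=\D\dot\phi-U\phi,\qquad U=G+2r^2f^2+4kfGz-2kHz^2 .
\end{equation}
For $d=2$ and $Q=0$ this is the equation studied in \cite{ML}.

Let $\phi_0=\partial_af$ at fixed $r$. By Lemma~\ref{comp}, $\partial_a(n^2)=-2kn^2z\phi_0$, so $\phi_0$ is a static solution of \eqref{pert}. By the same lemma, $\phi_0\ge f/a>0$. For every nonzero smooth $\phi$ of compact support, integration by parts gives
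\[
\int w\,(\dot\phi^2+U\phi^2)\,d\tau=\int w\,\phi_0^2\left[\frac d{d\tau}\frac\phi{\phi_0}\right]^2d\tau>0 .
\]
Thus the spatial operator of \eqref{pert}, defined by this quadratic form in $L^2(wr^2\alpha^{-2}d\tau)$, is nonnegative. It has no exponentially growing mode. This completes the proof of Theorem~\ref{main}.

\head{3. Motion of test particles}

Consider a neutral particle with mass $m\ge0$, energy $\mathcal E$ and angular momentum $L$, where $(m,L)\ne(0,0)$. Separation of the Hamilton--Jacobi equation gives, with an affine parameter $\sigma$,
\[
\frac{\alpha^2}{n^2}\left(\frac{dr}{d\sigma}\right)^2=\mathcal E^2-\mathcal V,\qquad
\mathcal V=\alpha^2\left(m^2+\frac{L^2}{r^2}\right).
\]
We call an orbit \emph{bound} if it is a stable circular orbit or oscillates between two turning points. Either requires a local minimum of $\mathcal V$. With $\zeta=L^2/(m^2r^2+L^2)\in[0,1]$ we have
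\begin{equation}\label{V}
\tfrac12(\ln\mathcal V)^{\displaystyle\cdot}=\nu-\zeta n,\qquad \dot\zeta=-2\zeta(1-\zeta)n .
\end{equation}

\begin{theorem}\label{orb}
Let $d\ge3$. For every monopole, whatever its charge, there is a radius beyond which gravity is repulsive ($\nu<0$), and no bound orbit extends past that radius. If $Q=0$, there are no bound orbits at all.
\end{theorem}

\begin{proof}
By \eqref{asym}, $r^2J\to-kd^2/2$. Since $\alpha/n$ is nondecreasing,
\[
\int^\infty wr^{-2}\,d\tau=\int^\infty(\alpha/n)\,r^{d-4}\,dr=\infty .
\]
So $(w\nu)^{\displaystyle\cdot}=wJ$ gives $w\nu\to-\infty$. Where $\nu<0$, the potential $\mathcal V$ strictly decreases for all $m$ and $L$. No circular orbit or outer turning point can lie there.

Now let $Q=0$, so that $J=-\frac12kr^2e^2<0$. With a regular centre this gives $\nu<0$ everywhere, as is known from \cite{BM}. With a horizon, put $M=\mu+n$. At the horizon $MS\to G_h/2<d$, and
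\[
(MS)^{\displaystyle\cdot}=S(J+dH)+M(G-S^2)-2\mu MS .
\]
By \eqref{con}, $M^2-2Mn=\nu^2+(d-1)(H+kp^2)-n^2$. At a point where $MS=d$, the inequalities $G<d$, $H\le d-1$ and $n\le1$ therefore give
\begin{align*}
\frac Md\,(MS)^{\displaystyle\cdot}&<J+dH-d-M^2+2Mn\\
&=J+(H-d+n^2)-\nu^2-(d-1)kp^2<0 .
\end{align*}
So $MS<d$ everywhere. Consequently
\[
\frac d{d\tau}\left(\frac{p^2}{r^2}-\frac{e^2}2\right)=\frac{2pf}{r^2}\,(d-MS)>0 .
\]
The bracket on the left tends to zero at infinity, so it is negative. This says that $J+kp^2<0$.

At a stationary point of $\mathcal V$ we have $\nu=\zeta n$, hence $H=(2\zeta+d-1)n^2-kp^2$. By \eqref{V},
\[
\tfrac12\frac{d^2\ln\mathcal V}{d\tau^2}=J-\zeta H+2\zeta(1-\zeta)n^2
=J+\zeta kp^2-\zeta(4\zeta+d-3)n^2<0 .
\]
Every stationary point is thus a strict maximum.
\end{proof}

In \cite{R}, trapping was inferred from the existence of a stationary point of the potential. Theorem~\ref{orb} shows that this inference fails for the exact neutral solutions when $D\ge5$. In four dimensions, potential wells were found numerically in \cite{TS}.

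\head{4. Concluding remarks}

We have classified the static hedgehog monopoles with a regular centre or a nondegenerate horizon in every dimension $D\ge4$. For $\gamma\le d-1$ there is exactly one regular monopole, and exactly one black hole for each pair $(r_h,Q)$ satisfying \eqref{bound}. There are no others, so radial excitations with a static exterior do not occur. All these solutions are radially stable. For $d=2$, $Q=0$ and $\gamma\le1$, this proves the existence, uniqueness and radial stability indicated numerically in \cite{M,ML,WT}.

The approximation $f\equiv1$ would allow only $Q^2<(d-1-\gamma)r_h^{2d-2}$. The true range \eqref{bound} is strictly larger at every radius, and its formula changes at $r_h^2=d/(\lambda\eta^2)$ in physical units.

We have not treated degenerate or cosmological horizons, or nonspherical perturbations. For $Q\ne0$ and $D\ge5$, it remains open whether a potential well can exist inside the radius of Theorem~\ref{orb}.

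\begin{thebibliography}{99}
\bibitem{BV} M. Barriola and A. Vilenkin, Phys. Rev. Lett. {\bf 63}, 341 (1989).
\bibitem{HL} D. Harari and C. Lousto, Phys. Rev. D {\bf 42}, 2626 (1990).
\bibitem{BM} K. A. Bronnikov and B. E. Meierovich, \emph{Multidimensional global monopole and nonsingular cosmology}, arXiv:gr-qc/0301084.
\bibitem{L} S. L. Liebling, Phys. Rev. D {\bf 61}, 024030 (2000), arXiv:gr-qc/9906014.
\bibitem{M} D. Maison, \emph{Gravitational global monopoles with horizons}, arXiv:gr-qc/9912100.
\bibitem{ML} D. Maison and S. L. Liebling, Phys. Rev. Lett. {\bf 83}, 5218 (1999), arXiv:gr-qc/9908038.
\bibitem{WT} H. Watabe and T. Torii, \emph{Perturbations of global monopoles as a black hole's hair}, arXiv:gr-qc/0307074.
\bibitem{TS} T. Tamaki and N. Sakai, Phys. Rev. D {\bf 69}, 044018 (2004), arXiv:gr-qc/0309068.
\bibitem{R} F. Rahaman, P. Ghosh, M. Kalam and S. Mandal, \emph{Multidimensional global monopole in presence of electromagnetic field}, arXiv:gr-qc/0512114.
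\bibitem{C} \emph{Criticality of global monopole charges in diverse dimensions}, arXiv:2407.13209.
\bibitem{SWY} J. A. Smoller, A. G. Wasserman and S.-T. Yau, Commun. Math. Phys. {\bf 154}, 377 (1993).
\bibitem{BFM} P. Breitenlohner, P. Forg\'acs and D. Maison, Commun. Math. Phys. {\bf 163}, 141 (1994).
\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{On the uniqueness of minimisers of Ginzburg--Landau functionals}, arXiv:1708.05040.
\end{thebibliography}

\end{document}
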